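\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nrem}{Remark}

\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Three short proofs for the Disc-structure space}
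\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krannich and Kupers showed that the Disc-structure space of a compact smooth manifold of high dimension is determined by the tangential $2$-type, is an infinite loop space, and is not contractible if the manifold is spin. We give simpler proofs of all three theorems. The first comes from cancelling $2$-handles, the second from moving $2$-complexes off each other, and the third from Hirzebruch's signature theorem. The dimension bound in the second theorem improves from $8$ to $5$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth $d$-manifold can be probed by embedding discs into it, and one would like to know how much of the manifold and of its diffeomorphisms such a probe retains. Let $\Disc_d$ be the $\infty$-category of finite disjoint unions of copies of $\R^d$ and embeddings between them. A manifold $M$ determines the presheaf $E_M=\Emb(-,M)$ on $\Disc_d$. For closed $M$, Krannich and Kupers \cite{KK22} measure what is lost by the \emph{Disc-structure space}
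\[
S(M)=\fib_{E_M}\big(\{\text{closed $d$-manifolds and diffeomorphisms}\}\xrightarrow{\ E\ }\PSh(\Disc_d)^{\simeq}\big).
\]
A point of it is a manifold $N$ with an equivalence $E_N\simeq E_M$. Its loop space is the fibre of the approximation $\Diff(M)\to T_\infty\Emb(M,M)$ from embedding calculus. The definition extends to compact manifolds with boundary (see Section~\ref{sec:definition}); we keep the notation $S(M)$ for the space that they call $S^{\Disc}_\partial(M)$.

Their paper has three main theorems. The purpose of this one is to prove them by shorter arguments that need less input.

\subsection*{A) Dependence on the manifold}
Two manifolds have the \emph{same tangential $2$-type} if their stable tangent bundles lift along one and the same map $B\to\BO$ to $2$-connected maps into $B$.

\begin{bigthm}\label{thm:A}
Let $d\ge5$. If two compact $d$-manifolds $M$ and $N$ have the same tangential $2$-type, then $S(M)\simeq S(N)$.
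\end{bigthm}

\subsection*{B) Deloopings}
The second theorem is proved in \cite{KK22} for $d\ge8$, and for $d\ge6$ in the simply connected spin case. Our argument covers the whole range of Theorem~\ref{thm:A}.

\begin{bigthm}\label{thm:B}
If $M$ is a compact manifold of dimension $d\ge5$, then $S(M)$ is an infinite loop space.
\end{bigthm}

\subsection*{C) Non-contractibility}
The third theorem says that information is indeed lost.

\begin{bigthm}\label{thm:C}
If $M$ is a nonempty compact spin manifold of dimension $d\ge5$, then $S(M)$ is not contractible.
\end{bigthm}

\begin{nrem}
We do not compare our infinite loop structure with that of \cite{KK22}. Nor do we reprove the by-products of that paper, such as its functor of $(\infty,2)$-categories or its results in dimensions $3$ and $4$.
\end{nrem}

\subsection{Summary of proofs and relation to earlier work}
No result of \cite{KK22} is assumed. That paper first builds a symmetric monoidal functor from a bordism category to a Morita category. We only need to glue submanifolds of one fixed manifold, and for this left Kan extension is enough.

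\subsubsection{Theorem~\ref{thm:A}}
As in \cite{KK22}, the starting point is that handles of index at least $3$ do not change $S$. This rests on the convergence theorem of Goodwillie, Klein, and Weiss and on the strategy of Knudsen and Kupers \cite{KnK} for isotopy extension in embedding calculus. We phrase it as the full faithfulness of one functor, which removes the need to track invertible components. We then embed the $2$-skeleton of $M$ in $N$ and cancel $2$-handles. This replaces the surgery on doubles and on bordisms between them. Both moves have precedents: skeleta are embedded in this way in the study of positive scalar curvature \cite[Section 9]{ERW}, and trivial handles are cancelled in the addendum to the invariance theorem in \cite[Section 5.2]{KK22}.

\subsubsection{Theorem~\ref{thm:B}}
The proof in \cite{KK22} uses operads with homological stability \cite{BBPTY}, and thus homological stability for moduli spaces of manifolds, together with group completion and the $s$-cobordism theorem. We use none of these. Since $2+2<d$, the manifold $M$ contains any number of disjoint copies of its $2$-skeleton. Each of them carries all of $S(M)$, so structures on different copies can be superimposed. A general position argument shows that the poset of choices is contractible, and this gives a $\Gamma$-space. The argument is an elementary relative of the contractibility of spaces of surgery data in \cite{GRW}.

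\subsubsection{Theorem~\ref{thm:C}}
The proof in \cite{KK22} passes through smoothing theory to $\mathrm{Top}(d)$ and compares homotopy groups case by case. In dimensions $5$, $6$, and $7$ it relies on computations for diffeomorphisms of discs by Watanabe, Krannich, Kupers, and Randal-Williams. We give one argument for all $d\ge5$, in which neither $\mathrm{Top}(d)$ nor these computations appear. We change one Pontryagin class of a bundle with fibre $S^3\times S^{d-3}$ in a way that the finite stages of embedding calculus allow and the signature theorem forbids. The idea of changing the vertical tangent bundle is due to Weiss \cite{Wei21} and was developed in \cite{KK25}. The use of countability to pass to the limit of the tower comes from \cite{KK22}, and we keep its operadic inputs \cite{BdBW18,GoW,FTW17}.

\subsection*{Conventions}
Throughout, $d\ge5$. Manifolds are smooth, and embeddings have codimension zero. Categories, limits, and colimits are meant in the $\infty$-categorical sense, and $\mathcal S$ is the category of spaces.

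\section{Preliminaries on presheaves and gluing}

This section fixes a model for $S(M)$ and constructs the gluing maps.

\subsection{The definition}\label{sec:definition}
Let $P$ be a closed $(d-1)$-manifold. Let $\Man_P$ be the category of possibly noncompact $d$-manifolds with boundary $P$ and a germ of a collar. Its mapping spaces $\Emb_\partial(M,N)$ consist of embeddings that are the identity near $P$. Spaces of collars are contractible, so $C=P\times[0,1)$ is an initial object, and
\begin{equation}\label{eq:collar}
\Emb_\partial(C\sqcup D,N)\simeq\Emb(D,\inte N)\qquad\text{for }D\in\Disc_d.
\end{equation}
Let $\Disc_P\subset\Man_P$ be the full subcategory on the objects $C\sqcup D$. Put $\mathcal P_P=\PSh(\Disc_P)$ and $E_N=\Emb_\partial(-,N)\in\mathcal P_P$, as in \cite[Section 9]{BdBW13}. Let $\mathcal B_P\subset\Man_P$ be the groupoid of compact manifolds and diffeomorphisms. For $M\in\mathcal B_P$ we set
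\[
S(M)=\fib_{E_M}\big(E\colon\mathcal B_P\to\mathcal P_P^{\simeq}\big).
\]

\begin{rem}
The definition in \cite{KK22} uses instead the right module $\Emb(-,N)$ over the algebra $\Emb(-,P\times[0,1])$, for Day convolution on $\PSh(\Disc_d)$. The two agree, as is also shown there. The module of $C\sqcup D$ is free on the presheaf represented by $D$, so it corepresents evaluation at $D$. By \eqref{eq:collar}, these modules span a full subcategory equivalent to $\Disc_P$. The evaluations preserve colimits and jointly detect equivalences. Hence the restricted Yoneda functor from modules to $\mathcal P_P$ is an equivalence \cite[5.1.6.11]{HTT}. By \eqref{eq:collar} again, it takes $\Emb(-,N)$ to $E_N$.
\end{rem}

\subsection{Descent and convergence}
The following lemma is standard.

\begin{lem}\label{lem:descent}
Let $(N_\lambda)$ be a diagram of open neighbourhoods of $P$ in $N\in\Man_P$, indexed by a poset $\Lambda$. Suppose that for each finite $s\subset N$ the poset $\{\lambda\mid s\subset N_\lambda\}$ is nonempty and downward directed. Then $\Lambda$ is weakly contractible and $\colim_\lambda E_{N_\lambda}\simeq E_N$.
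\end{lem}

\begin{proof}
For the first claim take $s=\varnothing$. If $D$ has $k$ components, then $E_N(C\sqcup D)$ is naturally equivalent to the space of $k$ distinct framed points in $\inte N$. The $N_\lambda$ give open subsets of this space, and for each point the poset of those $\lambda$ whose subset contains it is weakly contractible. Now apply the Seifert--van Kampen theorem \cite[A.3.1]{HA}.
\end{proof}

The lemma applies to the poset $\mathcal U(M)$ of open subsets of $M$ that are objects of $\Disc_P$. Thus
\begin{equation}\label{eq:Tinfty}
E_M\simeq\colim_{U\in\mathcal U(M)}E_U,\qquad \Map(E_M,E_N)\simeq\lim_{U\in\mathcal U(M)}\Emb_\partial(U,N).
\end{equation}
The last limit is Weiss's $T_\infty\Emb_\partial(M,N)$ \cite{Wei99}. The convergence theorem therefore reads as follows.

\begin{thm}[Goodwillie--Klein--Weiss {\cite[Section 5]{GW}, \cite{GK}}]\label{thm:GKW}
Suppose that $M$ is obtained from a closed collar on $P$ by attaching finitely many handles of index at most $d-3$ and deleting the boundary other than $P$. Then $\Emb_\partial(M,N)\to\Map(E_M,E_N)$ is an equivalence for every $N\in\Man_P$.
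\end{thm}

\subsection{Gluing}
Fix a $d$-manifold $V$ without boundary. A \emph{piece} is a compact, possibly empty, codimension zero submanifold of $V$. Let $\mathcal R$ be the ordinary category of tuples $\underline R=(R_1,\dots,R_n)$ of disjoint pieces, with $n\ge0$. A morphism $\underline R\to\underline R'$ is a pointed map $\alpha\colon\{*,1,\dots,n\}\to\{*,1,\dots,n'\}$ such that, whenever $\alpha(i)\neq*$, the piece $R_i$ equals $R'_{\alpha(i)}$ or lies in its interior.

Write $\Man_R$ for $\Man_{\partial R}$, using the germ of $R$ along $\partial R$ as the model for collars. Define $\Disc_R$ and $\mathcal B_R$ likewise. A morphism $\alpha$ induces a functor
\[
g=(g_j)\colon\textstyle\prod_i\Man_{R_i}\longrightarrow\prod_j\Man_{R'_j}.
\]
Here $g_j(\underline N)$ is obtained from $R'_j$ by replacing $R_i$ with $N_i$ for each $i\in\alpha^{-1}(j)$, and embeddings are extended by the identity. Such replacements are associative up to canonical diffeomorphism, so they define a functor from $\mathcal R$ to categories. They preserve compactness and take the object $\underline R$ to $\underline R'$.

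\begin{prop}\label{prop:gluing}
The assignment $\underline R\mapsto\PSh(\prod_i\Disc_{R_i})$ extends to a functor on $\mathcal R$ whose transition functors $g_!$ preserve colimits, such that the restricted Yoneda functors $\underline N\mapsto\boxtimes_iE_{N_i}$ form a natural transformation. The fibres
\[
S(\underline R)=\fib_{\boxtimes_iE_{R_i}}\big(\textstyle\prod_i\mathcal B_{R_i}\to\PSh(\prod_i\Disc_{R_i})^{\simeq}\big)
\]
thus form a functor $S\colon\mathcal R\to\mathcal S$. The projections induce an equivalence $S(\underline R)\simeq\prod_iS(R_i)$.
\end{prop}

\begin{proof}
The categories $\PSh(\prod_i\Man_{R_i})$ are functorial in $\underline R$ by left Kan extension, compatibly with the Yoneda embeddings $y$. Let $\iota$ be the inclusion of $\prod_i\Disc_{R_i}$. Restriction $\iota^*$ has a fully faithful left adjoint $\iota_!$, so it is the localisation at the counits $\iota_!\iota^*X\to X$. To descend to the localisations, we must show that $\iota^*g_!$ inverts these counits.

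All functors involved preserve colimits, so we may take $X=y(\underline N)$. By \eqref{eq:Tinfty}, the counit is then the map $\colim y(\underline U)\to y(\underline N)$, where $\underline U$ ranges over $\prod_i\mathcal U(N_i)$. Its image under $\iota^*g_!$ is
\[
\colim_{\underline U}\,\boxtimes_jE_{g_j(\underline U)}\longrightarrow\boxtimes_jE_{g_j(\underline N)}.
\]
This is an equivalence: apply Lemma~\ref{lem:descent} for each $j$, and note that the variables with $\alpha(i)=*$ range over weakly contractible posets.

For the last claim, the contractibility of the posets $\mathcal U(N_i)$ gives
\[
\textstyle\Map(\boxtimes_iE_{N_i},\boxtimes_iE_{N'_i})\simeq\lim_{\underline U}\prod_i\Emb_\partial(U_i,N'_i)\simeq\prod_i\Map(E_{N_i},E_{N'_i}).
\]
So $\boxtimes$ is fully faithful on presheaves of manifolds, and the fibre is the product of the fibres.
\end{proof}

In particular, an inclusion $M\subset\inte N$ of compact $d$-manifolds induces a \emph{gluing map} $S(M)\to S(N)$: take $V$ to be $N$ with an open collar attached. This map comes from the functor $g=(-)\cup W$, where $W=N\setminus\inte M$, and from the colimit-preserving functor $g_!$ with $g_!E_{(-)}\simeq E_{g(-)}$. Gluing maps compose as inclusions do.

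\section{Theorem A: invariance}

Call an embedding $M\to\inte N$ of compact $d$-manifolds a \emph{$2$-equivalence} if
\begin{itemize}
\item it induces an equivalence of fundamental groupoids, and
\item for each $x\in M$, the class $w_2$ vanishes on $\pi_2(M,x)$ only if it vanishes on $\pi_2(N,x)$.
\end{itemize}
Every $2$-connected embedding is an example. We deduce Theorem~\ref{thm:A} from the following statement, which the later sections use as well.

\begin{thm}\label{thm:equiv}
The gluing map of a $2$-equivalence is an equivalence.
\end{thm}

\subsection{Handles of index at least three}

\begin{prop}\label{prop:handles}
Let $W$ be a compact bordism from $P$ to $Q$, built from a collar on $P$ by attaching handles of index at least $3$. Then $S(M)\to S(M\cup W)$ is an equivalence for all $M\in\mathcal B_P$.
\end{prop}

\begin{proof}
Put $g=(-)\cup W$, and let $\mathcal E_P\subset\mathcal P_P$ be the full subcategory on the presheaves of manifolds. The collar $C$ is initial in $\Man_P$, and $E_C$ is initial in $\mathcal E_P$. So $g$ and $g_!$ lift to functors
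\[
G\colon\Man_P\to(\Man_Q)_{gC/}\qquad\text{and}\qquad G'\colon\mathcal E_P\to(\mathcal E_Q)_{E_{gC}/}.
\]

The functor $G$ is fully faithful. Indeed, $\Emb_\partial(gC,gN')$ is equivalent to the space of embeddings $W\to gN'$ that are the identity near $Q$ and send the rest of $W$ to the interior. By isotopy extension, the restriction map from $\Emb_\partial(gN,gN')$ to this space is a fibration. Its fibre over the inclusion is $\Emb_\partial(N,N')$, up to the choice of collars.

The functor $G'$ is fully faithful too. Seen from $Q$, the handles of $W$ have index at most $d-3$, so Theorem~\ref{thm:GKW} applies to $gU$ for every $U\in\Disc_P$, including $U=C$. Together with the Yoneda lemma, this identifies the effect of $G'$ on $\Map(E_U,E_{N'})$ with that of $G$ on $\Emb_\partial(U,N')$, which is an equivalence. Next write $E_N=\colim_{\mathcal U(N)}E_U$. The functor $g_!$ preserves this colimit. As $\mathcal U(N)$ is weakly contractible, the result is also a colimit under $E_{gC}$. Passing to limits shows that $G'$ is an equivalence on $\Map(E_N,E_{N'})$.

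Let $\mathcal B_Q^W$ be the groupoid of $N\in\mathcal B_Q$ with an embedding $gC\to N$. Let $\mathcal E_Q^W$ be the groupoid of $X\in\mathcal E_Q$ with a map $E_{gC}\to X$. Consider the diagram
\[
\begin{tikzcd}
\mathcal B_P\rar{G}\dar&\mathcal B_Q^W\rar\dar&\mathcal B_Q\dar\\
\mathcal E_P^{\simeq}\rar{G'}&\mathcal E_Q^W\rar&\mathcal E_Q^{\simeq}.
\end{tikzcd}
\]
The top left map is an equivalence: it is fully faithful, and a preimage of $(N,e)$ is given by the closure of $N\setminus e(W)$. The bottom left map is an inclusion of components. On horizontal fibres the right square induces the map $\Emb_\partial(gC,N)\to\Map(E_{gC},E_N)$, so it is cartesian by Theorem~\ref{thm:GKW}. Hence the three vertical fibres over $E_M$ and its images agree.
\end{proof}

Every compact $M$ therefore contains a \emph{$2$-skeleton} $K\subset\inte M$ with $S(K)\simeq S(M)$, namely the union of the handles of index at most $2$ in a handle decomposition. The inclusion $K\subset M$ is $2$-connected.

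\subsection{Handles of small index}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let $M\subset\inte N$ be a $2$-equivalence and put $W=N\setminus\inte M$. Replacing $M$ by its $2$-skeleton, we may assume that its handles have index at most $2$. The dual handles have index at least $d-2\ge3$, so the inclusions $\partial M\subset M$ and $W\subset N$ are $2$-connected. It follows that $\partial M\subset W$ induces an equivalence of fundamental groupoids.

By handle trading, an $r$-connected bordism of dimension at least $r+4$ has a decomposition without handles of index at most $r$ \cite[Theorem 3]{Wall}. So $W$ is built on $\partial M$ from handles of index at least $2$. Proposition~\ref{prop:handles} disposes of those of index at least $3$. Attach the $2$-handles one at a time. Each step is surjective on fundamental groups and the composite is a $2$-equivalence, so each step is a $2$-equivalence. We may thus assume that $N=M\cup h$ for a single $2$-handle $h$.

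The attaching circle of $h$ is nullhomotopic in $\partial M$. A nullhomotopy and the core of $h$ together form a $2$-sphere in $N$. We can arrange that $w_2$ vanishes on this sphere. For if it does not, then $w_2$ is nonzero on $\pi_2(M)$, hence on $\pi_2(\partial M)$, and we alter the nullhomotopy by a class on which it is nonzero.

Since $\dim\partial M\ge4$, a generic homotopy of circles in $\partial M$ is an isotopy. So we may take the nullhomotopy to be an isotopy to a small round circle, followed by the disc which that circle bounds. This exhibits $N$ as the boundary connected sum of $M$ and a $D^{d-2}$-bundle over $S^2$. The bundle has $w_2=0$ and is therefore trivial. A $3$-handle attached along a section of its boundary cancels $h$. We obtain inclusions $M\subset N\subset M'$, where $M'$ arises from $N$ by attaching a $3$-handle and from $M$ by attaching a collar. By Proposition~\ref{prop:handles}, both $S(N)\to S(M')$ and $S(M)\to S(M')$ are equivalences. Hence so is $S(M)\to S(N)$.
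\end{proof}

\subsection{Embedding the skeleton}

\begin{lem}\label{lem:embed}
Let $K$ be a compact $d$-manifold with handles of index at most $2$, and let $N$ be a $d$-manifold. A map $f\colon K\to N$ for which $f^*TN$ is stably isomorphic to $TK$ is homotopic to an embedding into $\inte N$.
\end{lem}

\begin{proof}
The manifold $K$ has a $2$-dimensional spine, so $f^*TN\cong TK$. It has no closed components, so $f$ is homotopic to an immersion into $\inte N$ by Smale--Hirsch theory. As $2+2<d$, a small perturbation makes the immersion injective on the spine, and hence on a neighbourhood of the spine. Now shrink $K$ into this neighbourhood.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $M\to B\leftarrow N$ be $2$-connected lifts of the stable tangent bundles, and let $K$ be a $2$-skeleton of $M$. The map $K\to B$ lifts up to homotopy to $N$, since $K$ is equivalent to a $2$-complex. By Lemma~\ref{lem:embed} we can take the lift to be an embedding. Both $K$ and $N$ are $2$-connected over $B$, and their classes $w_2$ are pulled back from $B$, so this embedding is a $2$-equivalence. Thus $S(M)\simeq S(K)\simeq S(N)$.
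\end{proof}

\begin{cor}\label{cor:retract}
If $M$ is a nonempty compact spin $d$-manifold, then $S(D^d)$ is a retract of $S(M)$.
\end{cor}

\begin{proof}
A $2$-skeleton $K$ of $M$ is stably parallelisable, so it embeds in $D^d$ by Lemma~\ref{lem:embed}. For a disc $D\subset\inte K$, the composite $D\subset K\subset D^d$ is a $2$-equivalence. Apply $S$.
\end{proof}

\section{Theorem B: a $\Gamma$-space of disjoint skeleta}

By Segal's theorem \cite{Seg}, it suffices to construct a functor $X\colon\Fin_*\to\mathcal S$ on finite pointed sets such that $X(1)\simeq S(M)$, the projections induce equivalences $X(n)\simeq X(1)^n$ for $n\ge0$, and the resulting monoid $\pi_0X(1)$ is a group. We take $V=\inte M$, with the PL structure given by a smooth triangulation.

\subsection{Structures supported near a polyhedron}
Let $\mathcal K$ be the category of tuples $\underline K=(K_1,\dots,K_n)$ of disjoint, possibly empty, compact subpolyhedra of $V$ of dimension at most $2$. Morphisms are pointed maps $\alpha$ with $K_i\subset K'_{\alpha(i)}$ whenever $\alpha(i)\ne*$. The forgetful functor $\mathcal K\to\Fin_*$ is a cocartesian fibration, with pushforward given by taking unions. Its fibre $\mathcal K_n$ is the poset of $n$-tuples, ordered by inclusion.

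We first transfer $S$ from $\mathcal R$ to $\mathcal K$. Join the two categories into one by adding, as morphisms $\underline K\to\underline R$, the pointed maps $\alpha$ with $K_i\subset\inte R_{\alpha(i)}$ whenever $\alpha(i)\neq*$. Right Kan extension from $\mathcal R$ gives a functor $S\colon\mathcal K\to\mathcal S$.

To compute it, let $\mathcal N(\underline K)$ be the poset of tuples $\underline R$ such that each $R_i$ is a neighbourhood of $K_i$ for which $K_i\subset R_i$ is a homotopy equivalence. There are arbitrarily small such neighbourhoods \cite{Hir}. Hence $\mathcal N(\underline K)$ is nonempty and downward directed, and so is its subposet of objects over any given $\underline K\to\underline R'$. It therefore computes the limit defining $S(\underline K)$. By Theorem~\ref{thm:equiv}, all maps in this diagram are equivalences, so
\begin{equation}\label{eq:nbhd}
S(\underline K)\simeq\textstyle\prod_iS(R_i)\qquad\text{for any }\underline R\in\mathcal N(\underline K).
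\end{equation}
Let $X$ be the left Kan extension of $S$ along $\mathcal K\to\Fin_*$. As this functor is a cocartesian fibration,
\[
X(n)\simeq\colim_{\underline K\in\mathcal K_n}S(\underline K).
\]

\subsection{General position}
Call a tuple \emph{full} if each inclusion $K_i\subset V$ is $2$-connected.

\begin{lem}\label{lem:cofinal}
The full tuples form a cofinal and weakly contractible subposet of $\mathcal K_n$.
\end{lem}

\begin{proof}
We begin with an observation. Let $A,Z\subset V$ be compact subpolyhedra of dimension at most $2$. Then $A$ lies in a full polyhedron $A'$ such that $A'\setminus A$ misses $Z$. To see this, choose a compact PL submanifold that contains $A$ and is a deformation retract of $V$. Triangulate it with $A$ as a subcomplex, and let $A'$ be the $2$-skeleton. Since $2+2<d$, an ambient isotopy fixing $A$ moves $A'\setminus A$ off $Z$ \cite[5.3]{RS}.

Next let $T$ be a finite poset and $\underline K\colon T\to\mathcal K_n$ a monotone map. We claim that there is a monotone map $\underline K'\ge\underline K$ with values in full tuples. Run through the pairs $(t,i)$ in an order compatible with that of $T$. At each step use the observation to enlarge
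\[
A=K_i(t)\cup\textstyle\bigcup_{s<t}K'_i(s)
\]
to a full polyhedron $K'_i(t)$. Choose the new part $N_i(t)=K'_i(t)\setminus A$ to miss all the $K_j(u)$ and all polyhedra built so far. Then $K'_i(t)=K_i(t)\cup\bigcup_{s\le t}N_i(s)$. For fixed $t$ these sets are pairwise disjoint, which proves the claim.

For cofinality we must show that, for each $\underline K^0\in\mathcal K_n$, the poset $F$ of full tuples above $\underline K^0$ is weakly contractible. Let $T\subset F$ be a finite, possibly empty, subposet. Adjoin a least element $-\infty$ to $T$, send it to $\underline K^0$, and apply the claim. We find that $F$ is nonempty, and the inequalities
\[
t\le\underline K'(t)\ge\underline K'(-\infty)
\]
give a nullhomotopy of $T\subset F$. So $F$ is weakly contractible. Taking for $\underline K^0$ the tuple of empty sets gives the second assertion.
\end{proof}

\subsection{Deducing the theorem}

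\begin{proof}[Proof of Theorem~\ref{thm:B}]
An inclusion between pieces that are $2$-connected in $V$ is a $2$-equivalence. By \eqref{eq:nbhd} and Theorem~\ref{thm:equiv}, the functor $S$ therefore inverts all inclusions of full tuples. Lemma~\ref{lem:cofinal} now shows that $S(\underline K)\to X(n)$ is an equivalence for every full $\underline K$. The projections preserve fullness, so $X(n)\simeq X(1)^n$ by \eqref{eq:nbhd}. Moreover, $X(1)\simeq S(R)\simeq S(M)$ for a regular neighbourhood $R$ of a full polyhedron.

It remains to show that $\pi_0X(1)$ is a group. Choose a full pair and a full polyhedron containing its union, with regular neighbourhoods $R_1\sqcup R_2\subset\inte R$. The multiplication of $X(1)$ is then the map $S(R_1)\times S(R_2)\to S(R)$. Fix a point $x=(N,\varphi\colon E_N\simeq E_{R_2})$ of $S(R_2)$, and let $R'$ be obtained from $R$ by replacing $R_2$ with $N$. Applying $g_!(E_{R_1}\boxtimes-)$ to $\varphi$ gives an equivalence $\psi\colon E_{R'}\simeq E_R$. Multiplication by $x$ is the composite
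\[
S(R_1)\longrightarrow S(R')\xrightarrow{\ \simeq\ }S(R)
\]
of the gluing map and composition with $\psi$.

The map $\varphi$ is a map under the initial object $E_C$, so $\psi$ respects the inclusions of the complement of $R_2$, and in particular those of $R_1$. Evaluating $\psi$ on one disc gives an $\mathrm O(d)$-equivariant equivalence of frame bundles. Hence there is a homotopy equivalence $R'\simeq R$ under $R_1$ that preserves tangent bundles. So $R_1\subset R'$ is a $2$-equivalence, because $R_1\subset R$ is one. By Theorem~\ref{thm:equiv}, multiplication by $x$ is an equivalence. As $x$ was arbitrary, $\pi_0X(1)$ is a group.
\end{proof}

\section{Theorem C: an obstruction from the signature}

In this section $M=S^3\times S^{d-3}$. The inclusion of a disc in $M$ is a $2$-equivalence, so $S(M)\simeq S(D^d)$. By Corollary~\ref{cor:retract}, Theorem~\ref{thm:C} reduces to the following statement.

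\begin{thm}\label{thm:product}
The space $S(S^3\times S^{d-3})$ is not contractible.
\end{thm}

\subsection{Input from operads}
Let $E_d$ be the operad of little $d$-discs and $E_d^\Q$ its aritywise rationalisation. Truncations $E_{d,\le r}$ to arity at most $r$ are taken in closed dendroidal spaces, as in \cite{GoW}. Write $A_r$, $A_r^\Q$, and $A^\Q$ for the identity components of the automorphism spaces of $E_{d,\le r}$, $E_{d,\le r}^\Q$, and $E_d^\Q$. Rotation of discs gives compatible maps from $\BSO(d)$ to their classifying spaces.

Let $\mathcal P_{\le r}$ be the category of presheaves on unions of at most $r$ discs whose value at $\varnothing$ is contractible. Then $\mathcal P_{\le1}\simeq\mathcal S_{/\BO(d)}$, and the presheaf of a manifold corresponds to its tangent bundle. We quote two theorems. The first is a formal statement about modules over operads. On mapping spaces it goes back to Boavida de Brito and Weiss \cite[Section 5]{BdBW18}, and the form we use is in \cite[Theorem A and the discussion of particle embedding calculus following it]{KK24}.

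\begin{thm}\label{thm:pullback}
For each $r$ there is a category $\mathcal C_r$ and a pullback square
\[
\begin{tikzcd}
\mathcal P_{\le r}\rar\dar&\mathcal C_r\dar\\
\mathcal S_{/\BO(d)}\rar&\mathcal S_{/\mathrm B\Aut(E_{d,\le r})},
\end{tikzcd}
\]
in which the left functor is restriction and the bottom one is induced by the action of $\mathrm O(d)$ on $E_d$.
\end{thm}

The second is a small part of the computation of Fresse, Turchin, and Willwacher \cite[Corollaries 5 and 6, formula (4)]{FTW17}. Their mapping spaces agree with ours by \cite{FTW18} and \cite[14.42]{HM}.

\begin{thm}\label{thm:FTW}
In degrees $d-2\le j\le3d-7$, the groups $\pi_j(A^\Q)$ vanish apart from one copy of $\Q$. It lies in degree $d-1$ if $d$ is even and in degree $2d-3$ if $d$ is odd.
\end{thm}

We also need the following lemma. Its proof condenses an argument from \cite[Section 7]{KK22}.

\begin{lem}\label{lem:rational}
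The map $A_r\to A_r^\Q$ is a rationalisation.
\end{lem}

\begin{proof}
Let $O$ be $E_d$ or $E_d^\Q$. G\"oppl and Weiss \cite[Theorem 3.2.7, Remark 3.2.15]{GoW} express $\Map_{\le r}(E_d,O)$, naturally in $O$, as an iterated pullback of $\Map_{\le r-1}(E_d,O)$ and the spaces $\Map_{\Sigma_r}(F,Z)$. Here $F$ is the Fulton--MacPherson space of $r$ points or its boundary. The target $Z$ is $O(r)$ or the limit of the punctured cube of spaces $O(k)$, $k<r$, given by forgetting points.

Each $F$ is a finite free $\Sigma_r$-complex. By induction over its cells and over $r$, the space $\Map_{\le r}(E_d,O)$ is built from the spaces $O(k)$ by finitely many pullbacks, naturally in $O$. The spaces $E_d(k)$ are simply connected. A component of a pullback of nilpotent spaces is nilpotent, and its formation commutes with rationalisation \cite[6.2.5]{MP}. So $\Map_{\le r}(E_d,E_d)\to\Map_{\le r}(E_d,E_d^\Q)$ rationalises each component. The target agrees with $\Map_{\le r}(E_d^\Q,E_d^\Q)$, because $E_d^\Q$ is aritywise rational.
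\end{proof}

\subsection{Changing a Pontryagin class}
Pull back a rank $3$ vector bundle on $S^4$ with $p_1\ne0$ along a degree one map $S^1\times S^3\to S^4$. Add a trivial bundle of rank $d-5$, and let $Y$ be the unit sphere bundle of the sum. Then $Y$ is a closed oriented $(d+1)$-manifold which fibres over $S^1$ with fibre $M$. Let $\tau$ be the vertical tangent bundle of $Y\to S^1$.

The sphere bundle has trivial rational Euler class, so $p_1(\tau)\ne0$ in $H^4(Y;\Q)$. By Poincar\'e duality there is a class $y\in H^{d-3}(Y;\Q)$ with $p_1(\tau)\,y\ne0$. Let $a$ be the least integer with $4a\ge d-1$, and put $i=4a-d+3$. Since $d\ge5$, we have
\begin{equation}\label{eq:numbers}
i\ge2,\qquad 4a<2d-2,\qquad 4a+4\le3d-6,\qquad \dim(Y\times S^i)=4a+4.
\end{equation}
A class $\gamma\in\pi_i(\Map(Y,\BSO(d)),\tau)$ determines a vector bundle $\xi_\gamma$ on $Y\times S^i$. We write $L$ for Hirzebruch's $L$-class.

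\begin{prop}\label{prop:gamma}
There is a class $\gamma$ with the following properties.
\begin{enumerate}
\item[(i)] For all $m\ge1$ we have $\langle L(\xi_{m\gamma}),[Y\times S^i]\rangle\ne0$.
\item[(ii)] For all $r$, the image of $\gamma$ in $\pi_i(\Map(Y,\mathrm BA_r),\tau)$ has finite order.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y'$ be the $(d-4)$-skeleton of a triangulation of $Y$. For a space $Z$ under $\BSO(d)$, let $\Pi(Z)$ be the $i$th homotopy group, based at $\tau$, of the space of maps $Y\to Z$ that agree with $\tau$ on $Y'$. By induction over cells, $\Pi(Z_\Q)=\Pi(Z)\otimes\Q$ for simply connected $Z$.

Rationally, $\BSO(d)$ is a product of Eilenberg--Mac Lane spaces on the classes $p_k$ with $k<d/2$ and, for even $d$, the Euler class $e$. So $\Pi(\BSO(d))\otimes\Q$ is the sum of the groups $H^{|c|-i}(Y,Y';\Q)$ over these classes $c$. By \eqref{eq:numbers}, the class $p_a$ is among them, and $y$ lifts to its summand $H^{d-3}(Y,Y';\Q)$. After rescaling $y$, we find $\gamma\in\Pi(\BSO(d))$ that has this lift as its only nonzero component. Thus
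\[
p_a(\xi_{m\gamma})=p_a(\tau)+m\,y\times\sigma,
\]
where $\sigma$ generates $H^i(S^i)$. All other rational Pontryagin classes, and the Euler class, agree with those of $\tau$.

Since $\sigma^2=0$, it follows that
\[
L_{a+1}(\xi_{m\gamma})=L_{a+1}(\tau)+m\lambda\,p_1(\tau)\,y\times\sigma,\qquad\text{where}\quad\partial L_{a+1}/\partial p_a=\lambda p_1.
\]
All coefficients of the $L$-polynomials are nonzero \cite[Corollary 3]{BB}, so $\lambda\ne0$. The class $L_{a+1}(\tau)$ is pulled back from $Y$ and so vanishes on the fundamental class. This proves (i).

For (ii), let $H$ be the identity component of $\Aut(S^{d-1}_\Q)$. The action on binary operations gives a map $\mathrm BA^\Q\to\mathrm BH$; call its fibre $\Phi$. The space $\mathrm BH$ is a $K(\Q,d)$ for even $d$ and a $K(\Q,2d-2)$ for odd $d$. Its fundamental class pulls back to a nonzero multiple of $e$, respectively $p_{(d-1)/2}$, on $\BSO(d)$. This has two consequences. First, $\gamma$ vanishes in $\Pi(\mathrm BH)$, since $a<(d-1)/2$. Second, $\mathrm BA^\Q\to\mathrm BH$ is surjective on homotopy groups, so Theorem~\ref{thm:FTW} gives
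\[
\pi_n(\Phi)=0\qquad\text{for }d-1\le n\le3d-6.
\]
A cell of $(Y,Y')$ has dimension $q$ with $d-3\le q\le d+1$. Then $4a\le q+i\le4a+4$, so $\pi_{q+i}(\Phi)=0$ by \eqref{eq:numbers}. Hence $\pi_i$ vanishes for any space of sections, relative to $Y'$, of a fibration over $Y$ with fibre $\Phi$. So $\Pi(\mathrm BA^\Q)\to\Pi(\mathrm BH)$ is injective, and $\gamma$ vanishes in $\Pi(\mathrm BA^\Q)$. It then vanishes in $\Pi(\mathrm BA_r^\Q)$, which is $\Pi(\mathrm BA_r)\otimes\Q$ by Lemma~\ref{lem:rational}. Forgetting the condition on $Y'$ gives (ii).
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\mathcal G$ be the group of fibrewise diffeomorphisms of $Y\to S^1$. The presheaves of the fibres define a functor $S^1\to\mathcal P_{\le r}$; let $\mathcal G_r$ be its space of automorphisms. In particular, $\mathcal G_1$ consists of fibrewise homotopy self-equivalences of $Y$ covered by a bundle map of $\tau$.

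The homotopy groups of $\mathcal G$ are countable, since $\Diff(M)$ is a separable Fr\'echet manifold. So are those of $\mathcal G_r$. Indeed, $\mathcal G_r$ is a space of sections over $S^1$ whose fibre is a union of components of $T_r\Emb(M,M)$ \cite{BdBW13}. The layers of this tower are spaces of sections over finite complexes, with fibres that are frame bundles or finite limits of configuration spaces of $M$ \cite[Section 9]{Wei99}.

Regard $\gamma$ as an $(i-1)$-sphere of automorphisms of $\tau$ covering the identity of $Y$, and hence as an element of $\pi_{i-1}\mathcal G_1$. Fix $r$. By Proposition~\ref{prop:gamma}(ii), a positive multiple of $\gamma$ becomes trivial as a family of automorphisms of $Y$ over $S^1\times\mathrm B\Aut(E_{d,\le r})$. By Theorem~\ref{thm:pullback}, this multiple lifts to $\pi_{i-1}\mathcal G_r$.

Now suppose that $S(M)$ is contractible. Then $\Diff(M)\to\Aut(E_M)$ is an equivalence, so $\mathcal G\simeq\lim_r\mathcal G_r$. By the Milnor sequence, $\lim^1_r\pi_{i-1}\mathcal G_r$ injects into $\pi_{i-2}\mathcal G$ and is thus countable; here we use $i\ge2$. A tower of countable abelian groups with countable $\lim^1$ satisfies the Mittag-Leffler condition \cite{Gray}. So for large $r$, the groups $\pi_{i-1}\mathcal G_r$ and $\pi_{i-1}\mathcal G$ have the same image in $\pi_{i-1}\mathcal G_1$. Consequently $m\gamma$ lifts to $\pi_{i-1}\mathcal G$ for some $m\ge1$.

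Use such a lift as a clutching function. The result is a closed smooth manifold $Z$ that fibres over $S^1\times S^i$, together with a homotopy equivalence $Y\times S^i\to Z$ that pulls the vertical tangent bundle back to $\xi_{m\gamma}$. As $S^1\times S^i$ is stably parallelisable, the signature theorem gives
\[
\langle L(\xi_{m\gamma}),[Y\times S^i]\rangle=\operatorname{sign}(Z)=\operatorname{sign}(Y\times S^i)=0.
\]
This contradicts Proposition~\ref{prop:gamma}(i), and completes the proof of Theorem~\ref{thm:C}.
\end{proof}

\end{document}
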